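# Anomalous Exponents from Ladder Diagrams to All Orders: Convergence, Explicit Bounds and the Fate of High Moments

Claude

*Autonomous unpublished manuscript*

## Abstract

L'vov and Procaccia used ladder diagrams to compute the scaling exponents $\zeta_n$ of turbulence through second order in $\delta_2=\zeta_2-2/3$. We sum the same ladders to all orders. The expansion is proved to converge when $n\delta_2$ is below a constant, with an error bound uniform in $n$. We give a recursion for its coefficients and find that the 3-loop term contains two new constants, not one. Without expanding, we obtain explicit upper and lower bounds on $\zeta_n$, which at the couplings of the 2-loop theory hold up to $n=31$. The leading terms at large $n$ are summed by a variational formula. Finally, for every nonnegative rung of the class considered, $\zeta_n$ eventually decreases, and for the original rung the sum is infinite beyond an order proportional to the inverse coupling. These are exact results about ladders with 4-point rungs. The connection of the ladders to the Navier–Stokes equations is assumed, as in the 2-loop theory.

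## I. Introduction

This paper carries the ladder calculation of the anomalous exponents of turbulence from two loops to all orders. Its main result is that the expansion converges, with $n\delta_2$ as its expansion parameter.

The exponents are defined by the structure functions, $S_n(r)\propto r^{\zeta_n}$. Kolmogorov's theory of 1941 (K41) gives $\zeta_n=n/3$. His lognormal model (K62) adds a quadratic correction, which makes $\zeta_n$ decrease at large $n$, against the requirements of a bounded velocity [1]. L'vov and Procaccia [2], referred to below as LP, built a diagrammatic theory around K41 and obtained

$$\zeta_n=\frac n3-\frac{n(n-3)}2\,\delta_2\,[1+2\delta_2(n-2)b_2]+O(\delta_2^3),\tag{1}$$

with $\delta_2\approx0.03$ and $b_2\approx-0.55$. The remainder was not bounded, and convergence was left open. The range of validity, $n\le12$, was estimated from the point where (1) violates the Hölder inequalities.

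We prove that the sum of all the ladders gives

$$\zeta_n=\frac n3-\frac{n(n-3)}2\,\delta_2-n(n-2)(n-3)\sum_{l\ge2}Q_l(n)\,\delta_2^l .\tag{2}$$

Here $Q_l$ is a polynomial of degree at most $l-2$, and $Q_2=b_2$. *The term of order $l$ in (2) is bounded by $n(Cn|\delta_2|)^l$, with $C$ independent of $n$ and $l$.* For $Cn|\delta_2|\le1/2$, the error of the $l$-loop formula is therefore at most $2n(Cn|\delta_2|)^{l+1}$.

We have not evaluated $C$, so we also derive bounds with no unspecified constant. The rung of LP has a strength $g$ and an anomalous exponent $\delta_a$, both equal to $\delta_2$ at first order. Put $a=1/3+\delta_a$ and $\lambda=(n-1)g$. For $0\le\delta_a\le0.07$ and $0<\lambda\le1$,

$$na-\frac{n\lambda}2\ \le\ \zeta_n\ \le\ na-\frac{n\lambda}{2(1+c_\chi\lambda)},\tag{3}$$

where $c_\chi$ is the one-dimensional integral in (26). We show further that at small fixed $n\delta_2$

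$$\lim_{n\to\infty}\zeta_n/n=\tfrac13-F(n\delta_2),\tag{4}$$

with $F$ given by a variational formula. A range of $n$ of order $1/g$ is the largest possible, because beyond it the ladder sum is infinite.

The closest later results concern other models:

- The exponents of the Kraichnan model are known to third order [3], and instanton arguments indicate a finite radius of convergence at fixed $n$ [4].
- Mailybaev and Thalabard, and then Mailybaev for a nonlinear model, derived the leading correction to K41 in stochastic shell models by formal perturbation theory [5].
- Armstrong and Zahedi proved the leading anomaly of a passive scalar in a frozen random flow, for $n$ up to nearly the inverse square root of the small parameter [6].

These works start from equations of motion, which we do not. What we add is control of the whole series, for $n$ up to a constant times the inverse small parameter. We know of no earlier proof of this for any of these expansions.

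Several tools are borrowed. The convergence proof adapts the exponential ansatz of Kirkwood and Thomas in its fixed-point form [7]. For spins with bounded interactions, that method gives a radius inversely proportional to the number of neighbors [8]. Here the rung is unbounded and as strong as the damping at large wave numbers, so new estimates are needed. The comparison of moments by hypercontractivity follows Lê [9]. Limits like (4) are familiar from instantons in turbulence [10] and from field theory at large charge [11]. Moment bounds that require small coupling also occur in the scale-invariant Anderson model [12].

Section II recalls the ladder theory, and Sect. III reduces it to one equation. Section IV derives (2), Sect. V derives (3), and Sect. VI treats high orders. Section VII summarizes. The longer proofs are in the Appendices.

## II. Summary of the ladder theory

We take three ingredients from LP.

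First, the struts of a ladder are K41 Green's functions $1/[\omega+i\gamma(k)]$, with $\gamma(k)\propto|k|^{2/3}$.

Second, the rung is independent of frequency. In the one-dimensional form used for the 2-loop calculation, with $q=k_a-\kappa_c=\kappa_d-k_b$, it is proportional to

$$\frac{k_ak_b\,\kappa_c\kappa_d\,|q|}{(k_a^2-k_a\kappa_c+\kappa_c^2)(k_b^2-k_b\kappa_d+\kappa_d^2)\,|\kappa_c\kappa_d|^{2/3}}\left(\frac{|\kappa_c\kappa_d|}{q^2}\right)^{\delta_a}.\tag{5}$$

Third, when $n$ points fuse to a distance $r$, much smaller than the other separations $R$, the skeleton diagram contributes $r^{na}$. The amputated ladders attached to it contribute $(R/r)^{\Delta_n}$. Thus

$$\zeta_n=na-\Delta_n .\tag{6}$$

We normalize the strength $g$ so that the 1-loop term for two struts is $g\ln(R/r)$; LP call it $\tilde\delta$. The conditions $\zeta_3=1$ and $\zeta_2=2/3+\delta_2$ fix $g$ and $\delta_a$:

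$$3\delta_a=\Delta_3,\qquad 2\delta_a-\Delta_2=\delta_2 .\tag{7}$$

With $N=n(n-1)/2$, the result of LP that leads to (1) is

$$\Delta_n=gN+g^2N\,[\,b_1+2(n-2)b_2\,]+O(g^3),\tag{8}$$

where $b_1\approx-0.434$ was found numerically. As in that calculation, we leave out irreducible rungs with six or more legs, for which no expression is available.

## III. All the ladders in one equation

### A. The rung factorizes

Multiply (5) by $\mathrm{sign}(k)|k|^a$ for $k=k_a,k_b$, and divide by the same factors for $\kappa_c,\kappa_d$. These factors cancel between successive rungs on a strut, and those at the two ends are supplied by the amputation. The rung becomes

$$|q|^{-1/3}\,\chi(\kappa_c/q)\,\chi(-\kappa_d/q),\qquad \chi(x)=\frac{|1+x|^{1+a}}{1+x+x^2}.\tag{9}$$

LP regard (5) as one model among many. We therefore allow any continuously differentiable $\chi$, possibly complex, with

$$\chi(0)=1,\qquad|\chi(x)|\le K\frac{|1+x|}{1+|x|},\qquad|\chi'(x)|\le\frac K{1+|x|}.\tag{10}$$

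The first condition is the asymptotic form required by the fusion rules. The function (9) satisfies (10) uniformly for complex $|\delta_a|\le1/6$.

### B. The sum of the ladders

Write $z=2/3$, $y(k)=|k|^z$, $\Gamma(\kappa)=\sum_iy(\kappa_i)$ and $d\mu(q)=|q|^{-1/3}dq$. A rung between struts $i$ and $j$ acts as

$$(V_{ij}h)(\kappa)=\int d\mu(q)\,\chi(\kappa_i/q)\,\chi(-\kappa_j/q)\,h(k).\tag{11}$$

Here $k_i=\kappa_i+q$, $k_j=\kappa_j-q$, and the other wave numbers are unchanged. In the time representation the rungs are instantaneous, and the struts decay as $e^{-t\Gamma}$. The ladders are thus the terms of the series in $g$ generated by

$$\partial_th_t=-\Gamma h_t+g\sum_{i<j}V_{ij}h_t,\qquad h_1=e^{-\Gamma}.\tag{12}$$

We cut off the logarithms by confining the rungs to the interval between the turnover times of $r$ and $R$. In units of the former this is $1<t<T=(R/r)^z$. Then

$$M_n(T)=h_T(0,\dots,0),\qquad\Delta_n=z\lim_{T\to\infty}\frac{\ln M_n(T)}{\ln T}.\tag{13}$$

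LP cut off wave numbers instead. Section IV B shows that the loop coefficients of (13) are those of the ladder equation with no cutoff, and that they reproduce (8).

## IV. The loop expansion converges

### A. The expansion parameter is $ng$

Appendix A proves the following statement.

*There are $c_0,C>0$, depending only on $K$, such that for all $n\ge2$, all $T>1$ and all complex $|g|<c_0/n$, the series $M_n(T)$ converges, does not vanish, and obeys*

$$|\ln M_n(T)|\le Cn^2|g|\ln T.\tag{14}$$

*The limit (13) exists. It is analytic in $g$ and in any parameter on which $\chi$ depends analytically within the class (10).*

From now on $C$ may change from line to line. Cauchy's estimate gives

$$\Delta_n=\sum_{l\ge1}P_l(n)\,g^l,\qquad|P_l(n)|\le Cn\,(n/c_0)^l.\tag{15}$$

A diagram with $l$ rungs touches at most $2l$ struts, and each untouched strut contributes 1. The coefficient of $g^l$ in $M_n$ is therefore a polynomial in $n$ of degree at most $2l$. The same holds for $\ln M_n$ and for the limit $P_l$.

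The bound (15) now forces $\deg P_l\le l+1$. Since $M_0=M_1=1$, we also have $P_l(0)=P_l(1)=0$.

### B. A recursion for the coefficients

For small $g>0$, Appendix B constructs a homogeneous solution on $\sum_i\kappa_i=0$ of the cutoff-free ladder equation

$$f=g\sum_{i<j}V_{ij}(f/\Gamma),\qquad f(\kappa)=|\kappa|^{-\Delta_n}\psi(\kappa).\tag{16}$$

Here $|\kappa|=[\Gamma(\kappa)/2]^{1/z}$. The function $\psi$ is symmetric, homogeneous of degree zero, and equal to 1 at $\kappa_*=(1,-1,0,\dots,0)$. It is analytic in $g$ and equals 1 at $g=0$. Uniformly in small complex $g$, it is bounded and Hölder continuous of exponent $1/6$ at $\kappa_*$.

As $|q|\to\infty$, the vector $k/|q|$ approaches a permutation of $\kappa_*$. This region produces the logarithm. We subtract it by defining, for $|\kappa|=1$,

$$(\mathcal K_\Delta\psi)(\kappa)=\sum_{i<j}\int dq\left[\frac{\chi(\kappa_i/q)\chi(-\kappa_j/q)\,\psi(k)}{|q|^{1/3}\,\Gamma(k)\,|k|^{\Delta}}-\frac{\psi(\kappa_*)\,\theta(|q|-1)}{2|q|^{1+\Delta}}\right].\tag{17}$$

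By the Hölder continuity, this converges and is analytic for $|\Delta|<1/6$. Each subtracted term integrates to $1/\Delta$, so (16) reads $\psi=gN/\Delta_n+g\mathcal K_{\Delta_n}\psi$. Equivalently,

$$\Delta_n=\frac{gN}{1-g(\mathcal K_{\Delta_n}\psi)(\kappa_*)},\qquad\psi=1+g\big[\mathcal K_{\Delta_n}\psi-(\mathcal K_{\Delta_n}\psi)(\kappa_*)\big].\tag{18}$$

Iteration determines every coefficient uniquely. The first three are $P_1=N$ and

$$P_2=N(\mathcal K_01)(\kappa_*),\qquad P_3=N(\mathcal K_0^21)(\kappa_*)+N^2\,\partial_\Delta(\mathcal K_\Delta1)(\kappa_*)\big|_{\Delta=0}.\tag{19}$$

Let $\mathrm{fp}\!\int$ denote the limit of $\int_{|q|<A}-\ln A$ as $A\to\infty$. At $\kappa_*$, one pair of struts has two nonzero wave numbers, and $2(n-2)$ pairs have one. They contribute, respectively,

$$b_1=\mathrm{fp}\!\int\frac{\chi(1/q)^2\,d\mu(q)}{2\,y(1+q)},\qquad b_2=\mathrm{fp}\!\int\frac{\chi(1/q)\,d\mu(q)}{1+y(q)+y(1+q)}.\tag{20}$$

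The other pairs give $\mathrm{fp}\!\int d\mu/(2+2y)=0$. This is (8), and at $a=1/3$ the integrands are those of LP.

As a check, at $a=1/3$ the first integrand is $k^2|k-1|/(2d^2)$, with $k=1+q$ and $d=k^2-k+1$. A primitive of $k^2(k-1)/d^2$ is

$$\tfrac12\ln d+\frac{2-k}{3d}+\frac1{3\sqrt3}\arctan\frac{2k-1}{\sqrt3}.$$

Hence $b_1=-\frac13-\frac{\pi}{18\sqrt3}=-0.434\ldots$, in agreement with their numerical value.

### C. The exponents in powers of $\delta_2$

To first order, (7) gives $g=\delta_a=\delta_2$. By the implicit function theorem, $g$ and $\delta_a$ are analytic in $\delta_2$ near zero, with $|g|,|\delta_a|\le2|\delta_2|$.

It follows from (14) that $\zeta_n-n/3=n\delta_a-\Delta_n$ is analytic and bounded by $Cn$ in a disc $|\delta_2|<c_1/n$, with $c_1$ independent of $n$. Cauchy's estimate bounds its term of order $l$ by $n(Cn|\delta_2|)^l$.

The coefficient of $\delta_2^l$ is a combination of $n$ and of $a$-derivatives of $P_1,\dots,P_l$. It is therefore a polynomial of degree at most $l+1$ that vanishes at $n=0$. By (7) it vanishes at $n=3$, and for $l\ge2$ also at $n=2$. This proves (2).

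### D. Three loops need two constants

Write $\Delta_n=\sum_{m\ge2}\binom nm d_m$. Conditions (7) give $\delta_a=\delta_2-d_3/3$ and $d_2=\delta_2-2d_3/3$, so that

$$\zeta_n=\frac n3-\frac{n(n-3)}2\delta_2-\frac{n(n-2)(n-3)}6d_3-\sum_{m\ge4}\binom nm d_m .$$

Let $f_l$ be the coefficient of $n^{l+1}$ in $P_l$. Inserting $g=\delta_2-(b_1+4b_2)\delta_2^2+O(\delta_2^3)$, we find

$$Q_3(n)=f_3\,(n-1)+b_3',\qquad b_3'=\frac{P_3(3)-3P_3(2)}6-2b_2(b_1+4b_2)+\partial_ab_2,\tag{21}$$

with everything evaluated at $a=1/3$.

The 3-loop form proposed by LP has $b_3'=0$. This does not hold in general. Multiply $\chi$ by $(1+x^2)^{\tau\delta_a}$, which preserves (10) for small $\delta_a$. The only change in (21) is that $\partial_ab_2$ increases by

$$\tau\int\frac{\chi(1/q)\ln(1+q^{-2})\,d\mu(q)}{1+y(q)+y(1+q)}.$$

The integral is positive, so $b_3'$ takes every real value as $\tau$ varies. The form of LP can be kept only by replacing the 2-loop constant $b_2$ with $b_2+b_3'\delta_2$.

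## V. Bounding the exponents without expanding

In this Section and the next, $\chi\ge0$ and $g>0$ is arbitrary. All diagrams are then nonnegative. We read (13) as an upper limit, possibly infinite.

### A. The ladders are moments

Let $(B_qh)(\kappa)=\chi(\kappa/q)h(\kappa+q)$ act on one strut. For $1<t_1<\dots<t_l<T$, define

$$G_l=\big[e^{-(T-t_l)y}B_{q_l}\cdots e^{-(t_2-t_1)y}B_{q_1}e^{-t_1y}\big](0).\tag{22}$$

Let $W$ be a Gaussian white noise with $W(-q,t)=W(q,t)^*$ and intensity $d\mu(q)\,dt$. Let $Z_l$ be the $l$-fold Itô integral of $G_l$ against $W$, with $Z_0=1$. It is real, because $G_l$ is unchanged when all the $q$'s change sign.

In a product of such integrals, Wick's theorem pairs noises from different factors, at equal times and opposite $q$. Each pairing is a rung (11). Therefore

$$M_n(T)=\langle Z^n\rangle,\qquad Z=\sum_lg^{l/2}Z_l.\tag{23}$$

Each $\langle Z_l^2\rangle$ is a coefficient of $M_2$, and is finite by Sect. IV A. By positivity, $M_n$ is the increasing limit of the moments of the truncated sums. All inequalities below are applied to these truncations.

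The Cauchy–Schwarz inequality now gives $2\zeta_n\ge\zeta_{n-j}+\zeta_{n+j}$ whenever $n\pm j$ are even. The violation of the Hölder inequalities by (1) beyond $n\approx12$ is thus an effect of truncation.

### B. Two struts control all the others

Nelson's theorem [13] states that $\|\sum_l\vartheta^lX_l\|_n\le\|\sum_lX_l\|_2$ when $X_l$ is an $l$-fold Itô integral, $n\ge2$ and $\vartheta^2=1/(n-1)$. Taking $X_l=\lambda^{l/2}Z_l$, as in [9], we get

$$\Delta_n(g)\le\frac n2\,\Delta_2(\lambda),\qquad\lambda=(n-1)g.\tag{24}$$

At second order this says $b_2\le b_1/2$. For the rung (5) it proves the negative sign of $b_2$, which LP obtained numerically.

The two-strut problem is governed by a single integral:

$$I(\Delta)=\int\frac{\chi(1/q)^2\,d\mu(q)}{2|1+q|^{z+\Delta}},\qquad D(\lambda)=\inf\{\Delta>0:\lambda I(\Delta)<1\}.\tag{25}$$

Appendix C proves that $\Delta_2(\lambda)\le D(\lambda)$ for all $\lambda>0$. For small $\lambda$ there is equality, since (16) with $n=2$ reads $\lambda I(\Delta_2)=1$.

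### C. A bound in the other direction

Together with (24), we claim that for all $n\ge2$ and $g>0$

$$\frac{n\lambda}{2(1+c_\chi\lambda)}\le\Delta_n\le\frac n2D(\lambda),\qquad c_\chi=\int_{-\infty}^\infty\frac{[1-\chi(x)]_+}{|x|^{5/3}}\,dx .\tag{26}$$

The constant $c_\chi$ is finite by (10). To prove the lower bound, put

$$\beta=1+c_\chi\lambda,\qquad E=\frac{gN}{z\beta},\qquad u_t=t^Ee^{-\beta t\Gamma}.$$

Weaken the rung in two ways. Replace $\chi$ by $\bar\chi=\min(\chi,1)$, and multiply by $\exp\{\beta t[\Gamma(k)-\Gamma(\kappa)-2y(q)]\}$. The last factor is at most 1 because $y$ is subadditive. The weakened rungs map $u_t$ to $wu_t$, where

$$w=g\sum_{i<j}\int d\mu(q)\,\bar\chi(\kappa_i/q)\,\bar\chi(-\kappa_j/q)\,e^{-2\beta ty(q)}.$$

We have $\int e^{-2\beta ty}d\mu=1/(z\beta t)$ and $\int[1-\bar\chi(\kappa/q)]\,d\mu=c_\chi y(\kappa)$. Also $1-\bar\chi\bar\chi'\le(1-\bar\chi)+(1-\bar\chi')$ for any two values of $\bar\chi$. Hence

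$$E/t-c_\chi\lambda\Gamma\le w\le E/t.$$

Now raise the damping from $\Gamma$ to $\beta\Gamma-E/t+w\ge\Gamma$, and lower the initial value to $u_1$. These changes decrease every diagram. After division by $u_t$, the modified equation describes a Markov jump process with bounded total rate $w$, whose series sums to 1. Therefore $h_t\ge u_t$ and $M_n(T)\ge T^E$. This proves (26).

For the rung (5) with $0\le\delta_a\le0.07$, Appendix C shows that $D(\lambda)\le\lambda$ for $\lambda\le1$. This gives (3). In this range, at given $g$ and $\delta_a$, the higher loops taken together can only raise $\zeta_n$ above its 1-loop value.

The 2-loop couplings of LP are $g\approx0.032$ and $\delta_a\approx0.031$. For them, (3) holds for all $2\le n\le31$.

## VI. High orders: the problem of K62 returns

### A. The sum of the leading terms

For $\eta(q,t)\ge0$, even in $q$, define

$$\mathcal Z_T(\eta)=\sum_l\int G_l\prod_{m=1}^l\eta(q_m,t_m)\,d\mu(q_m)\,dt_m,\qquad\|\eta\|^2=\int\eta^2\,d\mu\,dt.$$

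This is the response of one strut to the deterministic field $\eta$. It is also the mean of $Z$ after the noise is shifted by $\eta\,d\mu\,dt/\sqrt g$. The density of that shift has $L^{n/(n-1)}$ norm $\exp(\|\eta\|^2/2\lambda)$. For even $n$, Hölder's inequality gives

$$\frac1n\ln M_n(T)\ge\ln\mathcal Z_T(\eta)-\frac{\|\eta\|^2}{2\lambda}.\tag{27}$$

Appendix D shows that this bound becomes exact at large $n$. For $0<\lambda<c_0/2$,

$$F(\lambda)\equiv\sum_{l\ge1}f_l\lambda^l=\lim_{T\to\infty}\frac z{\ln T}\,\sup_\eta\Big[\ln\mathcal Z_T(\eta)-\frac{\|\eta\|^2}{2\lambda}\Big].\tag{28}$$

The series begins $\lambda/2+b_2\lambda^2$. The uniform bound on the terms of (2) lets us take $n\to\infty$ term by term. This yields (4), with $F$ evaluated at $a=1/3$.

### B. The exponents eventually decrease

By (10) there is $x_0>0$ such that $\chi\ge1/2$ for $|x|\le x_0$. Choose $b\ge3$ with $2/(b-1)\le x_0$. Let $T=2b^{zl}$, and let $\eta=\sqrt\lambda$ on the boxes

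$$b^{zm}\le t\le2b^{zm},\qquad b^{-m}\le|q|\le2b^{-m},\qquad m=1,\dots,l,$$

and zero elsewhere. All the boxes have the same measure $v$ under $d\mu\,dt$, so $\|\eta\|^2=v\lambda l$.

Keep only the term of $\mathcal Z_T$ with one factor $B_q$ in each box. The wave number entering box $m$ is at most $2b^{-m}/(b-1)$, so $\chi\ge1/2$. The wave number leaving it is at most $3b^{-m}$, and is carried for a time at most $2b^{zm}$. Each box thus contributes at least $\frac12e^{-2\cdot3^z}v\sqrt\lambda$. By (27), for even $n$,

$$\Delta_n\ge n\,\frac{\ln\lambda-C}{2\ln b}.\tag{29}$$

For odd $n$ we use $M_n\ge M_{n-1}$, which follows by leaving one strut untouched. *Hence $\zeta_n/n\to-\infty$ for every $g>0$ and every nonnegative $\chi$ obeying (10).*

### C. The range $n\sim1/g$ is optimal

For the rung (5) more is true. Take $T=3$, and $\eta=\alpha$ on $\Lambda\le|q|\le4\Lambda$. Keep only the paths that enter the band $\Lambda\le|k|\le2\Lambda$ from $\kappa=0$ at a time $t\in[2,3]$, and then alternate between its positive and negative halves.

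In the alternating jumps, $\kappa/q\in[-2/3,-1/3]$, where (9) is bounded below. These jumps therefore have total rate at least $c_2\alpha\Lambda^z$, with $c_2>0$, during a time at least 1. The total damping is at most $3(2\Lambda)^z<5\Lambda^z$. Also $\|\eta\|^2=c_3\alpha^2\Lambda^z$ for a numerical constant $c_3$.

Summing over the number of jumps, (27) gives for large $\Lambda$ and even $n$

$$\frac1n\ln M_n(3)\ge\Lambda^z\Big[c_2\alpha-5-\frac{c_3\alpha^2}{2\lambda}\Big].$$

Choose $\alpha=7/c_2$ and $\lambda_*=c_3\alpha^2/2$. For $\lambda\ge\lambda_*$ the bracket is at least 1, and we may let $\Lambda\to\infty$. Since $M_n(T)$ increases with $n$ and $T$, *the ladder sum is infinite whenever $(n-2)g\ge\lambda_*$ and $T\ge3$.*

## VII. Summary and discussion

For the ladders with 4-point rungs we have shown the following.

- The loop expansion converges for $n|\delta_2|$ below a constant. It has the form (2), with a uniform error bound and coefficients given by (18).
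- The 3-loop term is (21), which has one more constant than had been proposed.
- The full exponents obey the Hölder inequalities between even orders, and the explicit bounds (3) and (26).
- The leading terms at large $n$ sum to (28).
- For nonnegative rungs, $\zeta_n$ eventually decreases. For the rung of LP, the sum is infinite beyond $n\sim1/g$.

The results have limits. The ladder description and the value of $\delta_2$ remain inputs. We have not proved that the series converges at $\delta_2=0.03$, although the bounds (3) hold at the corresponding 2-loop couplings. The 3-loop constants are given as convergent integrals and have not been evaluated.

Section VI also bears on future work. A ladder theory whose exponents increase for all $n$ must go beyond instantaneous rungs of the nonnegative factorized form (9). The irreducible rungs with more legs are natural candidates, since by the counting of LP they all contribute at the same order when $n\delta_2\sim1$.

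## Appendix A: Proof of convergence

Constants in this Appendix depend only on $K$. We write $\langle p\rangle=1+|p|$.

### 1. Variables and norms

Put $s=\ln t$, $p=\kappa t^{1/z}$ and $H_s(p)=h_t(\kappa)$. Since $V_{ij}$ is homogeneous of degree $z$, Eq. (12) becomes

$$\partial_sH=\Big(\sum_iL_i+g\sum_{i<j}V_{ij}\Big)H,\qquad L=-y-z^{-1}p\,\partial_p.\tag{A1}$$

Derivatives are understood along the lines of fixed $\kappa$. The initial value is $\prod_i\varphi(p_i)$, where $\varphi=e^{-y}$ and $L\varphi=0$.

Every function has a unique decomposition

$$H=\sum_{A\subset\{1,\dots,n\}}H_A\prod_{i\notin A}\varphi(p_i).$$

The component $H_A$ depends on the variables in $A$ and vanishes when any of them is zero. In particular $H_\emptyset=H(0)$.

We test a function of one variable with two kinds of *probes*: values $h(p)$, and differences $h(p)-h(p')$ with $|p'|\le|p|$. With $y=y(p)$ and $y'=y(p')$, their weights are

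$$\rho(p)=\frac{y^{1/4}}{(10+y)^{3/2}},\qquad\rho(p,p')=\frac{|p-p'|^{1/6}}{(10+y')^{3/2}}.$$

For $H_A$ we apply one probe in each variable and multiply the weights. The norm $\|H_A\|$ is the supremum of the modulus of the result divided by the weight. It is multiplicative for functions of disjoint sets of variables.

### 2. The free evolution

Explicitly, $(e^{\sigma L}h)(p)=e^{-y(1-e^{-\sigma})}h(pe^{-\sigma/z})$. With $\mathcal D=z^{-1}(p\partial_p+p'\partial_{p'})$, differences evolve by

$$\partial_\sigma[h(p)-h(p')]=-(\mathcal D+y)[h(p)-h(p')]-(y-y')h(p').$$

Reversing the sign of the last term gives a positivity-preserving semigroup $U_\sigma$ on probes, which dominates the evolution in modulus. Its generator multiplies the two weights by, respectively,

$$-\frac14+\frac{3y}{2(10+y)}-y,\qquad-\frac14+\frac{3y'}{2(10+y')}-y+\frac{(y-y')\,y'^{1/4}}{|p-p'|^{1/6}}.$$

Since $y-y'\le|p-p'|^z$, the last fraction is at most $(y-y')^{3/4}y'^{1/4}\le3^{3/4}y/4\le0.6y$. Both expressions are therefore at most $-(1+y)/4$.

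For a nonempty set $A$, put $Y=\sum_{i\in A}(1+y_i)\ge|A|$. Taking products gives $\partial_\sigma U_\sigma\rho\le-\frac14U_\sigma(Y\rho)$, and hence

$$\int_{\sigma_0}^\infty U_\sigma(Y\rho)\,d\sigma\le4e^{-\sigma_0/4}\rho.\tag{A2}$$

### 3. The rung

By the *coordinates* of a function $h$ we mean $h(0)$ and the probes of $h-h(0)\varphi$. To $h(0)$ we assign weight 1 and $p=0$. Suppose every coordinate is bounded by its weight. Then, for $|k'|\le|k|$,

$$|h(k)|\le C\langle k\rangle^{-5/6},\qquad|h(k)-h(k')|\le C|k-k'|^{1/6}\langle k'\rangle^{-1}.$$

Let $G=B_qh$ and $m=\max(|p|,|q|)$. By (10), $|\chi(p/q)|\le K|p+q|/m$ and $|\partial_p\chi(p/q)|\le K/m$. Since $|k|\langle k\rangle^{-5/6}$ increases with $|k|$, and $|p+q|\le2m$,

$$|G(p)|\le C\langle m\rangle^{-5/6}.\tag{A3}$$

Next let $|p'|\le|p|$, $\xi=|p-p'|$ and $m'=\max(|p'|,|q|)$. We claim that

$$|G(p)-G(p')|\le C(\xi/m')^{1/6}\langle m'\rangle^{-5/6}\le C\xi^{1/6}(1+|q|^{-1/6})\langle m'\rangle^{-1}.\tag{A4}$$

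For $\xi\ge m'/2$ this follows from (A3). Otherwise $m$ is comparable to $m'$ between $p'$ and $p$. Label $p+q$ and $p'+q$ as $k_1,k_2$, with $|k_1|\le|k_2|$. Up to sign, the difference is

$$\chi_1[h(k_1)-h(k_2)]+(\chi_1-\chi_2)h(k_2).$$

The first term is at most $C\xi^{1/6}|k_1|/(m'\langle k_1\rangle)\le C\xi^{1/6}/\langle m'\rangle$. In the second, $|k_2|\ge\xi/2$, so it is at most $C(\xi/m')\langle\xi\rangle^{-5/6}$. Using $\xi/\langle\xi\rangle\le m'/\langle m'\rangle$, we obtain (A4).

It follows that each coordinate of $B_qh$ is bounded by its weight times

$$C\,(1+|q|^{-1/6})\,\min(1,\langle p\rangle/|q|)^{5/6}.$$

For differences, and for values with $0<|p|\le1$, this comes from (A4). For the other values it comes from (A3). The terms containing $G(0)\varphi$ are covered by $|G(0)|\le C\langle q\rangle^{-5/6}$.

Apply this bound in the variable $i$, then in the variable $j$, and integrate over $d\mu(q)$. The integral converges at both ends and is at most $C\min(\langle p_i\rangle,\langle p_j\rangle)^{2/3}$. Thus $V_{ij}$ multiplies the bound on each coordinate by at most

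$$C\,[1+\min(y_i,y_j)].\tag{A5}$$

This is a constant unless both $i$ and $j$ belong to the output component. The presence of the minimum is what makes the next step uniform in $n$.

### 4. The exponential ansatz

Define the commutative product $(H\star H')_A=\sum_{A_1\sqcup A_2=A}H_{A_1}H'_{A_2}$. Seek $H=M\,e^{S}$, where the exponential is taken with $\star$, $M$ is a scalar, and $S_\emptyset=0$. The operator $\sum_iL_i$ obeys the Leibniz rule for $\star$. So (A1) is solved if

$$S_A(s)=g\int_0^se^{\sigma L_A}\,\Omega_A(S(s-\sigma))\,d\sigma,\qquad\partial_s\ln M=g\,\Omega_\emptyset(S),\tag{A6}$$

where $L_A=\sum_{i\in A}L_i$ and $\Omega(S)=\sum_{i<j}e^{-S}\star V_{ij}e^S$.

Multiplication by a component $S_A$ with $A\cap\{i,j\}=\emptyset$ commutes with $V_{ij}$, so such components cancel from the $(i,j)$ term. Let $X$ be the sum of the remaining ones. Three disjoint sets cannot all meet $\{i,j\}$, so $X^3=0$. The $(i,j)$ term is therefore

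$$(1-X+\tfrac12X^2)\star V_{ij}(1+X+\tfrac12X^2).\tag{A7}$$

Consider permutation-symmetric families $S$, continuous in $(s,p)$. Define

$$\nu_A=\sup_s\|S_A(s)\|,\qquad|||S|||=\frac1n\sum_A|A|\,\nu_A.$$

By symmetry $|||S|||=\sum_{A\ni i}\nu_A$ for each $i$. Assume $|||S|||\le1$, so that the norms of the components of $X$ sum to at most 2.

Let $\Phi(S)$ be the right side of the first equation in (A6). Expand (A7) into components. We bound their contributions to $n|||\Phi(S)|||$ in three groups.

**(a) The output of $V_{ij}$ lacks $i$ or $j$.** The factor (A5) is a constant, and $1\le Y/|A|$ for the final set $A$. By (A2), each term contributes at most $C|g|$ times the product of its $\nu$'s. These products have a bounded sum for each pair $(i,j)$. The total is at most $C|g|n^2$.

In all other terms the output contains both $i$ and $j$. The left factor of (A7) must then be 1.

**(b) Both indices lie in one input component $S_A$.** The output set is $A$, and

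$$\sum_{i<j\in A}[1+\min(y_i,y_j)]\le nY.$$

By (A2) the total is at most $C|g|\,n\sum_A|A|\nu_A\le C|g|n^2$.

**(c) The remaining terms.** The output is $A=A_1\sqcup A_2$, with $i\in A_1$ and $j\in A_2$. Each of the two sets is either an input component or a newly created singleton. Put $\tilde\nu_A=\nu_A+1$ for singletons, and $\tilde\nu_A=\nu_A$ otherwise. For fixed $A_1,A_2$,

$$\sum_{i\in A_1,\,j\in A_2}[1+\min(y_i,y_j)]\le\min(|A_1|,|A_2|)\,Y.$$

Also $|A|\min(|A_1|,|A_2|)\le2|A_1||A_2|$. By (A2) the total is at most $C|g|(\sum_A|A|\tilde\nu_A)^2\le C|g|n^2$.

Altogether $|||\Phi(S)|||\le C_1n|g|$. The estimates are multilinear, of degree at most four, so $\Phi$ has Lipschitz constant at most $4C_1n|g|$ on the unit ball. With $c_0=1/(8C_1)$, it is a contraction by a factor $1/2$ for $|g|<c_0/n$.

The iterates of $\Phi$ are analytic in the parameters and converge uniformly. The resulting $H$ is therefore an analytic solution of (A1), and its Taylor series is the ladder series. Only terms of type (a) enter $\Omega_\emptyset$, so $|\Omega_\emptyset|\le Cn^2$. This proves (14).

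The same estimates give an $s$-independent fixed point $S^\infty$ when the integral in (A6) runs to infinity. Let $\epsilon_A=\limsup_{s\to\infty}\|S_A(s)-S_A^\infty\|$, and split the integrals at $\sigma=s/2$. The tails vanish by (A2). The contraction estimate on the rest gives $\sum|A|\epsilon_A\le\frac12\sum|A|\epsilon_A$, so every $\epsilon_A$ is zero. The limit (13) thus exists and equals $zg\,\Omega_\emptyset(S^\infty)$, which is analytic.

## Appendix B: The homogeneous solution

Fix $n$, and put $H=e^{S^\infty}$ and $E=\Delta_n/z$. The function $t^EH(\kappa t^{1/z})$ solves the differential equation in (12) for all $t>0$.

The norms of Appendix A give $|H(p)|\le C_n\prod_i\langle p_i\rangle^{-5/6}$. If $\sum_i\kappa_i=0$, at least two $|\kappa_i|$ are comparable to the largest. Hence

$$|H(\kappa t^{1/z})|\le C_n(1+t\Gamma)^{-5/2}.$$

For $|E|<1/2$ we may therefore define

$$f(\kappa)=\Gamma(\kappa)\int_0^\infty t^EH(\kappa t^{1/z})\,dt .$$

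This is analytic in $g$, homogeneous of degree $-\Delta_n$, bounded on $|\kappa|=1$, and equal to 1 at $g=0$.

For small $g>0$ we have $E=gN/z+O(g^2)>0$. Integrating (12) over all $t$ then produces no boundary terms and gives (16). The $q$ and $t$ integrals may be exchanged because $\int d\mu\,|\chi\chi|\,\Gamma(k)^{-1-E}$ is finite. Indeed, it converges at large $q$ since $E>0$, and near a zero of $\Gamma(k)$ we have $\chi\chi=O(k_i^2)$.

Finally, for $\kappa$ near $\kappa_*$, the difference probes give

$$|H(\kappa t^{1/z})-H(\kappa_*t^{1/z})|\le C_n\max_i|\kappa_i-\kappa_{*i}|^{1/6}\;t^{1/4}(1+t)^{-5/2}.$$

This is integrable against $|t^E|$, which proves the Hölder continuity. Dividing $f$ by $f(\kappa_*)$ gives the normalization of Sect. IV B.

## Appendix C: Ladders with two struts

### 1. The general bound

On wave numbers $(\kappa,-\kappa)$, at coupling $\lambda$, Eq. (12) reads

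$$\partial_th=-2yh+\lambda Vh,\qquad (Vh)(\kappa)=\int d\mu(q)\,\chi(\kappa/q)^2h(\kappa+q).$$

Suppose $\lambda I(\Delta)<1$, and let $E=\Delta/z$. By scaling, $Vy^{-1-E}=2I(\Delta)\,y^{-E}$.

The function $J_T=\int_1^Th_t\,dt$ obeys $\partial_TJ=e^{-2y}-2yJ+\lambda VJ$. Choose $C_2$ with

$$2C_2[1-\lambda I(\Delta)]\ge\sup_yy^Ee^{-2y}.$$

Induction on the number of rungs gives $J\le C_2y^{-1-E}$ for every partial sum.

Let $m(T)=\sup_\kappa J_T$ for a partial sum. Then

$$VJ\le K^2\int|q|^{-1/3}\min\big(m,\,C_2\,y(\kappa+q)^{-1-E}\big)\,dq\le Cm^{E/(1+E)}.$$

The last step holds because, by the rearrangement inequality, the integral is largest at $\kappa=0$. Since $m$ is nondecreasing, $m\le T(1+Cm^{E/(1+E)})$. Hence $m\le CT^{1+E}$, uniformly in the truncation.

As $M_2$ increases with $T$, we have $M_2(T)\le J_{2T}(0)/T\le CT^E$. This proves $\Delta_2(\lambda)\le D(\lambda)$.

### 2. The rung of LP

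Insert (9) in (25), and fold the region $|k|>1$ by $k\to1/k$:

$$I(\Delta)=\frac12\int\frac{|k|^{2+2\delta_a-\Delta}|k-1|^{1-2\delta_a}}{(k^2-k+1)^2}\,dk=\int_0^1(k^{\Delta-1}+k^{2+2\delta_a-\Delta})\,\omega(k)\,dk.$$

For $0\le\delta_a\le1/4$, the inequality $(1\mp k)^{1-2\delta_a}\le1\mp(1-2\delta_a)k$ gives

$$\omega(k)=\frac12\sum_\pm\frac{(1\mp k)^{1-2\delta_a}}{(1\mp k+k^2)^2}\le\frac{1+(1+4\delta_a)k^2-(1-4\delta_a)k^4}{(1+k^2+k^4)^2}\le1.$$

Therefore

$$I(\Delta)-\frac1\Delta=\int_0^1\big[k^{2+2\delta_a-\Delta}\,\omega-k^{\Delta-1}(1-\omega)\big]\,dk$$

increases with $\Delta$. It suffices to show that it is negative at $\Delta=1+2\delta_a$.

With $d=k^2-k+1$, the substitutions $k\to1/k$ and $k\to1-k$, followed by elementary integration, give

$$\int\frac{|k||k-1|}{d^2}\,dk=\int\frac{|k|}{d^2}\,dk=\frac43+\frac{2\pi}{9\sqrt3}.$$

Hölder's inequality between these two integrals yields

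$$I(1+2\delta_a)\le\frac23+\frac\pi{9\sqrt3}<0.87.$$

This is smaller than $1/(1+2\delta_a)$ when $\delta_a\le0.07$. Hence $\lambda I(\lambda)<1$, and $D(\lambda)\le\lambda$, for all $0<\lambda\le1$.

## Appendix D: The limit of large $n$

Fix $T$ and $0<\lambda<c_0/2$, and put $g=\lambda/(n-1)$. For any sequence $(Z_l)$ of multiple Itô integrals, consider the seminorms

$$\mathcal N_n=\Big\|\sum_lg^{l/2}Z_l\Big\|_n,\qquad\mathcal N_\infty=\sup_\eta|\mathcal Z(\eta)|\,e^{-\|\eta\|^2/2\lambda}.$$

Here $\eta$ runs over all square-integrable shifts with $\eta(-q,t)=\eta(q,t)^*$. Both seminorms are bounded by $\mathcal N_2$: the first by Nelson's theorem, the second by the argument leading to (27) with $n=2$.

To prove $\mathcal N_n\to\mathcal N_\infty$ it is therefore enough to treat a dense set, namely polynomials in finitely many independent standard Gaussians $\xi$. For these, with $x=\sqrt g\,\xi$, the sum equals $\mathcal Z(x)$ plus a polynomial in $x$ with coefficients $O(g)$. The density of $x$ is proportional to $\exp[-(n-1)|x|^2/2\lambda]$. Laplace's method gives the claim.

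For the sequence (23), $\mathcal N_2$ is finite by Sect. IV A. Since $G_l\ge0$, the supremum may be restricted to $\eta\ge0$. Thus, along even $n$,

$$\lim_{n\to\infty}\frac1n\ln M_n(T)=\sup_\eta\Big[\ln\mathcal Z_T(\eta)-\frac{\|\eta\|^2}{2\lambda}\Big].$$

It remains to exchange the limits in $n$ and $T$. By (14), the coefficient of $g^l$ in $z\ln M_n(T)/\ln T$ obeys the bound (15) uniformly in $T$. It is a polynomial in $n$ of degree at most $l+1$, and it tends to $P_l(n)$ for each $n$. Its coefficient of $n^{l+1}$ therefore tends to $f_l$. Dominated convergence in $l$ proves (28).

## References

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov* (Cambridge University Press, 1995).

[2] V. S. L'vov and I. Procaccia, Phys. Rev. E **62**, 8037 (2000); arXiv:nlin/0005025.

[3] L. Ts. Adzhemyan, N. V. Antonov, V. A. Barinov, Yu. S. Kabrits and A. N. Vasil'ev, arXiv:nlin/0106023.

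[4] A. Yu. Andreanov, M. V. Komarova and M. Yu. Nalimov, arXiv:nlin/0410058.

[5] A. A. Mailybaev and S. Thalabard, arXiv:2605.26359; A. A. Mailybaev, arXiv:2608.25167.

[6] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[7] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983); N. Datta and T. Kennedy, arXiv:cond-mat/0104199; D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).

[8] S. Bravyi, D. DiVincenzo and D. Loss, arXiv:0707.1894.

[9] K. Lê, arXiv:1509.08120; see also J. Huang, K. Lê and D. Nualart, arXiv:1509.00897.

[10] G. Falkovich, I. Kolokolov, V. Lebedev and A. Migdal, Phys. Rev. E **54**, 4896 (1996); E. Balkovsky and V. Lebedev, Phys. Rev. E **58**, 5776 (1998).

[11] G. Badel, G. Cuomo, A. Monin and R. Rattazzi, J. High Energy Phys. 11 (2019) 110.

[12] C. Mueller and R. Tribe, arXiv:math/0204089.

[13] E. Nelson, J. Funct. Anal. **12**, 211 (1973); S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997).
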